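\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\VV}{\mathbb V}\newcommand{\I}{\mathcal I}\newcommand{\Nr}{\mathsf N}
\newcommand{\al}{\boldsymbol\alpha}\newcommand{\lie}{\mathfrak l}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\PGL}{\operatorname{PGL}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Mod}{\operatorname{Mod}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\begin{document}
\title[Independence of non-semi-simple invariants]{Algebraic independence of non-semi-simple quantum invariants of 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the invariants $\Nr_r(M,\omega)$ of Costantino, Geer and Patureau-Mirand, at odd levels and classes of infinite order, are algebraically independent. They remain so on hyperbolic manifolds which share their Alexander module, their finite type invariants up to a given degree, and any finite list of Reshetikhin--Turaev invariants. The proof rests on a monodromy theorem for the associated TQFT. For every odd level, every closed surface of genus at least two and all but finitely many cohomology classes, the Torelli group is Zariski dense in the product of the projective linear groups of the non-extremal graded pieces of the state space.
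\end{abstract}
\maketitle

\section{Introduction}

\subsection{Historical overview}
Costantino, Geer and Patureau-Mirand \cite{CGP} attach a number $\Nr_r(M,\omega)$ to a closed oriented 3--manifold $M$ and a class $\omega\in H^1(M;\C/2\Z)$. The class must be \emph{non-integral}, meaning that not all its values lie in $\Z/2\Z$. To show that these numbers are new, they separate two lens spaces with equal Witten--Reshetikhin--Turaev invariants.

It was later found that $\Nr_2$ is a normalization of abelian Reidemeister torsion \cite{BCGP}, which classically separates lens spaces. The companion invariant $\Nr_r^0$ of integral classes is a Witten--Reshetikhin--Turaev invariant up to a homological factor \cite{CGP2,DGP}. This leaves the question of how much the $\Nr_r$ with $r\ge3$ add to the older invariants, and whether different levels repeat one another.

With Blanchet, the same authors extended $\Nr_r$ to a graded TQFT \cite{BCGP}. The Torelli group acts on its state spaces, and for irrational classes the bounding pair maps have infinite order \cite[Theorem 6.9]{BCGP}. Related representations are studied by Martel \cite{Ma} and by De Renzi and Martel \cite{DM}.

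In the semi-simple theory, density of the image is known in many cases \cite{FLW,LW,Ku,DGS}. It is also known for generic Lawrence--Krammer representations \cite{Mar}. For the first weight space of the non-semi-simple theory, which gives the Burau and Gassner representations, see \cite{GLPS,MN}.

\subsection{Purpose of this paper}
We answer the question above for odd $r$, by computing the Zariski closure of the Torelli group on the state spaces of closed surfaces.

The deepest problems about these invariants are the volume conjecture of \cite[Section 3.2]{CGP} and the faithfulness question of \cite{BCGP}. This paper settles neither.

\subsection{Summary of results}
Let $\Sigma$ be a closed oriented surface of genus $g$, with mapping class group $\Mod$ and Torelli group $\I$. If $\Sigma$ is a Heegaard surface of $M$ and $f\in\I$, let $M_f$ be obtained by cutting along $\Sigma$ and regluing by $f$. The homology of $M_f$ is canonically that of $M$. Unless stated otherwise, \emph{dense} means Zariski dense.

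\begin{teo}\label{T:indep}
Let $M$ have a Heegaard surface of genus $g\ge4$. Fix $m\ge1$ and finitely many modular categories. Let $\mathcal F$ be the set of $f\in\I$ such that $M_f$ is hyperbolic and has, in common with $M$,
\begin{enumerate}
\item the maximal metabelian quotient of $\pi_1$, hence the Alexander module;
\item the Goussarov--Habiro finite type invariants of degree less than $m$;
\item the Reshetikhin--Turaev invariants of the chosen categories.
\end{enumerate}
Let $r_1,\dots,r_s\ge3$ be odd and let $\omega_1,\dots,\omega_s\in H^1(M;\C/2\Z)$. Assume one of the following.
\begin{enumerate}
\item[(a)] Every $\omega_j$ has infinite order. If $i\ne j$ and $r_i=r_j$, then both $\omega_i+\omega_j$ and $\omega_i-\omega_j$ are non-integral.
\item[(b)] The levels are distinct and the $\omega_j$ all equal one class. Its order exceeds a constant depending only on $g$, $m$, the levels and the categories.
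\end{enumerate}
Then the points $\big(\Nr_{r_1}(M_f,\omega_1),\dots,\Nr_{r_s}(M_f,\omega_s)\big)$, $f\in\mathcal F$, are dense in $\C^s$.
\end{teo}

Case (b) applies to rational homology spheres, for example to lens spaces of large order.

Write $\bigoplus_{k\in\Z}\VV_k$ for the state space of $(\Sigma,\omega)$ at level $r$. Call $k$ \emph{proper} if $r|k|<(g-1)(r-1)$. For non-integral $\omega$, this excludes only two non-zero summands. They have dimension $r^g$ and occur when $g\equiv1\pmod r$.

\begin{teo}\label{T:torelli}
Let $r\ge3$ be odd and $g\ge2$. For every $\omega\in H^1(\Sigma;\C/2\Z)$ outside a finite set of torsion classes, the image of $\I$ is dense in $\prod_{k\ \mathrm{proper}}\PGL(\VV_k)$.
\end{teo}

Its genus zero counterpart, Theorem \ref{T:braid}, concerns the braid representations underlying the Akutsu--Deguchi--Ohtsuki invariants.

\subsection{Subtleties of the proof}
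There are three difficulties. First, non-separating Dehn twists have explicit eigenvalues but do not belong to $\I$. We use them in a planar subsurface and then pass to commutators.

Second, different colorings of a four-holed sphere can give the same eigenvalue ratios. We separate the colorings on a sphere with $2g$ holes, where the colors occur in opposite pairs.

Third, at a torsion class those twists have finite order. We reach these classes by deformation and by using the action of $\Mod$ on cohomology.

\subsection{Open questions and further developments}
We do not determine the exceptional set in Theorem \ref{T:torelli}. It would also be natural to treat even levels and the higher rank categories of \cite[Section 7]{CGP}.

\subsection{Organization of the paper}
Section \ref{S:rep} describes the representations and states the results about them. Section \ref{S:app} gives the applications, including Theorem \ref{T:indep}. The density results are proved in Section \ref{S:proofs}, which does not use Section \ref{S:app}.

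\section{The representations}\label{S:rep}

\subsection{Notation}
Let $r\ge3$ be odd and $q^x=e^{i\pi x/r}$, so that $q^4$ has order $r$. Let $\mathscr C$ be the ribbon category of weight modules of unrolled quantum $\fsl(2)$. We use the following facts from \cite[Section 6]{CGP} and \cite{CGP3}.

For $\alpha\in(\C\setminus\Z)\cup r\Z$ the \emph{typical} module $V_\alpha$ is simple and projective, with dual $V_{-\alpha}$. It has a basis $v_i=F^iv_0$, $0\le i\le r-1$, with weights $\alpha+r-1-2i$, and $Ev_i\in\C^*v_{i-1}$ for $i>0$. Its twist is $q^{(\alpha^2-(r-1)^2)/2}$. Modules of non-integral degree are semi-simple, and
\begin{equation}\label{E:fusion}
V_\alpha\otimes V_\beta\cong\bigoplus_{l=0}^{r-1}V_{\alpha+\beta+r-1-2l}\qquad(\alpha+\beta\notin\Z).
\end{equation}
The one-dimensional module $\sigma$ of weight $2r$ satisfies $V_\alpha\otimes\sigma\cong V_{\alpha+2r}$.

Two projective representations are \emph{linked} if one is isomorphic to the other or to its dual. We use the Goursat--Kolchin--Ribet criterion \cite[Section 1.8]{Ka} in the following form.
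\begin{itemize}
\item[(G)] Suppose $\Gamma$ is dense in each of finitely many groups $\PGL(W_i)$, $\dim W_i\ge2$, and no two of these representations are linked. Then $\Gamma$ is dense in $\prod_i\PGL(W_i)$.
\end{itemize}
When $\Gamma$ is dense in such a product, the closure of a normal subgroup is a product of some of the factors. If the representations are linear, the closure of $[\Gamma,\Gamma]$ is $\prod_i\SL(W_i)$.

\subsection{Multiplicity spaces}
Let $d_s(n)$ be the coefficient of $x^n$ in $(1+x+\dots+x^{r-1})^s$. It is symmetric about $s(r-1)/2$. For $s\ge2$ it increases strictly on $0\le n\le s(r-1)/2$, by induction from $d_s(n)-d_s(n-1)=d_{s-1}(n)-d_{s-1}(n-r)$.

Let $\al=(\alpha_1,\dots,\alpha_N)$ be typical colors with non-integral sum $|\al|$. The pure braid group $P_N$ acts on
$$W_n(\al)=\Hom\big(V_{|\al|+(N-1)(r-1)-2n},\,V_{\alpha_1}\otimes\dots\otimes V_{\alpha_N}\big),$$
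which has dimension $d_{N-1}(n)$. Call $n$ \emph{proper} if $0<n<(N-1)(r-1)$. In that case $\dim W_n(\al)\ge N-1$.

Let $N\ge3$ and $\alpha_i+\alpha_j\notin\Z$, and put $\beta=\alpha_i+\alpha_j+r-1$. By \eqref{E:fusion}, the standard generator $A_{ij}$ is diagonalizable on $W_n(\al)$. Up to a common scalar its eigenvalues are
\begin{equation}\label{E:eig}
\lambda_l=q^{-2l\beta+2l^2},\quad\text{with multiplicity }d_{N-2}(n-l),\qquad l_0\le l\le l_1,
\end{equation}
where $l_0=\max(0,n-(N-2)(r-1))$ and $l_1=\min(n,r-1)$. Note that
\begin{equation}\label{E:ratio}
\lambda_{l+1}/\lambda_l=q^{-2\beta+4l+2},\qquad\lambda_l^r=e^{-2\pi i\beta l}.
\end{equation}

We call $\al$ \emph{irrational} if $\alpha_i+\alpha_{i+1}+\dots+\alpha_j\notin\Q$ for all $i<j$. An example is $(\alpha,\dots,\alpha)$ with $\alpha\notin\Q$.

\subsection{State spaces of closed surfaces}\label{SS:state}
Let $g\ge2$ and put $n_k=(g-1)(r-1)-rk$. We use four properties of the TQFT of \cite{BCGP}; the basis in (T1) is constructed in Section 6 of that paper.
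\begin{itemize}
\item[(T1)] Let $\Sigma$ bound a handlebody with an oriented trivalent spine, such that $\omega$ is non-integral on the meridian $m_e$ of every edge. Mark a point on one edge. A \emph{coloring of degree $k$} gives each edge a module $V_{\gamma_e}$ with $\gamma_e\equiv\omega(m_e)\pmod2$. The color jumps by $2rk$ at the marked point, where a strand colored $\sigma^k$ is attached. At each vertex $v$, the incoming colors minus the outgoing ones must equal $2n_v-(r-1)$ with $n_v\in\{0,\dots,r-1\}$. It follows that $\sum_vn_v=n_k$.

Each coloring gives a non-zero vector in $\VV_k$. The line it spans depends only on the colors modulo $2r$, and not on the marked point. The space $\VV_k$ is the direct sum of these lines.
\item[(T2)] An element of $\I$ which extends over the handlebody acts by moving the colored graph. The relations of $\mathscr C$ hold inside any ball.
\item[(T3)] In the bases (T1), the matrix of a fixed element of $\I$ varies continuously with $\omega$. Its entries are computed from invariants $\Nr_r$, which are holomorphic in their data \cite[Section 3.5]{CGP}.
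\item[(T4)] Let $\Sigma$ be a Heegaard surface of $M$ and let $\omega\in H^1(M;\C/2\Z)$ be non-integral. The two handlebodies give $v\in\VV_0$ and $\ell\in\VV_0^*$, and $\Nr_r(M_f,\omega)=\kappa\,\ell(f\cdot v)$ for $f\in\I$. The constant $\kappa\ne0$ does not depend on $f$, because the framing anomaly vanishes on $\I$.
\end{itemize}

A cut system $m_1,\dots,m_g$ of $\Sigma$ is \emph{adapted} to $\omega$ if $\sum_i\epsilon_i\,\omega(m_i)\notin\Q/2\Z$ for every non-zero $\epsilon\in\{-2,\dots,2\}^g$.

\begin{lemma}\label{L:adapt}
Fix $L\ge1$ and finitely many classes of infinite order. Any cut system can be made adapted to all of them by a mapping class acting trivially on $H_1(\Sigma;\Z/L)$.
\end{lemma}
\begin{proof}
A class of infinite order takes rational values only on a proper subspace of $H_1(\Sigma;\Q)$. So we are imposing finitely many non-empty Zariski open conditions on $\mathrm{Sp}_{2g}$, and the level $L$ congruence subgroup is dense.
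\end{proof}

Fix an adapted cut system and the handlebody in which its curves bound discs. Cutting along these discs leaves a ball with $2g$ marked discs $1,\dots,g,\bar1,\dots,\bar g$. Put $N=2g-1$. In the ball, take the tree which fuses the first $N$ discs from left to right and has its root at $\bar g$. Joining $i$ to $\bar i$ by an edge $h_i$ gives a spine, and we mark a point of $h_g$.

Choose lifts $a_i\in\C$ of $\omega(m_i)$. For $c\in\{0,\dots,r-1\}^g$ put $\gamma_i=a_i+2c_i$ and
$$W_{k,c}=W_{n_k}(\gamma_1,\dots,\gamma_g,-\gamma_1,\dots,-\gamma_{g-1}).$$
These tuples are irrational. By (T1), $\VV_k=\bigoplus_cW_{k,c}$, and we call the summands \emph{sectors}. A degree $k$ is proper exactly when $n_k$ is.

The mapping class group of $\Sigma$ cut along the $m_i$ is $P_N\times\Z^N$. It is generated by twists along meridians, which act on homology by commuting transvections. Hence $[P_N,P_N]$ maps into $\I$. By (T2) it acts on each sector by the braid action.

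\subsection{Main results}
\begin{teo}\label{T:braid}
If $N\ge3$ and $\al$ is irrational, then $P_N$ is dense in $\prod_{n\ \mathrm{proper}}\PGL(W_n(\al))$.
\end{teo}

\begin{prop}\label{P:sectors}
For an adapted cut system, $P_N$ is dense in $\prod_{k\ \mathrm{proper}}\prod_c\PGL(W_{k,c})$.
\end{prop}

\begin{prop}\label{P:finite}
Let $K\subset\I$ be normal in $\Mod$, and fix finitely many pairs $(r,k)$ with $k$ proper. Suppose $K$ is dense in the product of the corresponding groups $\PGL(\VV_k)$ for every $\omega$ of infinite order. Then it is dense for all but finitely many $\omega$.
\end{prop}

\section{Applications}\label{S:app}
In Subsections \ref{SS:levels}--\ref{SS:proofindep} we have $g\ge4$, and the pairs $(r_j,\omega_j)$ satisfy hypothesis (a) of Theorem \ref{T:indep} on $\Sigma$. Let $\VV^j$ be the degree zero state space of the $j$th pair, and put $G=\prod_j\PGL(\VV^j)$.

\subsection{Different levels and classes}\label{SS:levels}
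\begin{prop}\label{P:joint}
The group $\I$ is dense in $G$.
\end{prop}
\begin{proof}
By Theorem \ref{T:torelli} and (G), it suffices to show that $\VV^i$ and $\VV^j$ are not linked for $i\ne j$.

We choose a cut system adapted to $\omega_i$ and $\omega_j$. If $r_i=r_j$ we also require that both $\omega_i\pm\omega_j$ be non-integral on $m_1+m_2$. This is possible for the following reason. A group is not the union of two proper subgroups, so both classes are non-integral on some $x\in H_1(\Sigma;\Z)$, which we may take primitive. Start with $m_1+m_2=x$. Apply Lemma \ref{L:adapt} to $\omega_i$, $\omega_j$ and those of $\omega_i\pm\omega_j$ which have infinite order, with $L$ divisible by the orders of the others.

Suppose that $\VV^i$ and $\VV^j$ are linked. By Proposition \ref{P:sectors}, the closure of $[P_N,P_N]$ on each side is the product of the special linear groups of the sectors. So the link induces an isomorphism $\psi:\PGL(W)\to\PGL(W')$ between two sectors which intertwines the actions of $[P_N,P_N]$. This subgroup is normal and dense, and $\PGL(W')$ has trivial center. Hence $\psi$ intertwines the actions of all of $P_N$.

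By \eqref{E:eig}, $A_{12}$ has exactly $r$ eigenvalues on a sector of degree zero. Therefore $r_i=r_j=r$. By \eqref{E:ratio}, the eigenvalues of $A_{12}^r$ form a geometric progression with ratio $e^{-2\pi i\omega(m_1+m_2)}$, which has infinite order. The two ratios must then be equal or inverse. So one of $\omega_i\pm\omega_j$ is integral on $m_1+m_2$, a contradiction.
\end{proof}

\subsection{Three normal subgroups}
The twist of a modular category has finite order \cite{Va}. Choose $p$ such that, for each of the chosen categories, the $p$th power of every Dehn twist acts as a scalar. Let $T_p\subset\Mod$ be generated by these powers, and let $\pi=\pi_1(\Sigma)$. Define
\begin{itemize}
\item $K_1$, the kernel of the outer action of $\I$ on $\pi/\pi''$;
\item $K_2$, the $m$th term of the lower central series of $\I$;
\item $K_3$, the commutator subgroup of $\I\cap T_p$.
\end{itemize}
Subgroups like $K_2$ and $K_3$ are used with semi-simple representations in \cite{BD}. The use of handle pushing to produce elements of $K_1$ follows Church and Farb \cite{CF}.

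\begin{prop}\label{P:normal}
Each $K_i$ is dense in $G$.
\end{prop}
\begin{proof}
For $K_2$ this holds because $G$ is perfect. For the others, by normality, we need only show that they do not act by scalars on any $\VV^j$. Fix $j$ and an adapted cut system.

Let $Q$ be the normal closure of $A_{12}^p$ in $P_N$. By \eqref{E:eig}, $A_{12}^p$ is not scalar on a sector $W$, so $Q$ is dense in $\PGL(W)$. Its second derived subgroup is then dense too, and maps into $K_3$.

For $K_1$, let $Y\subset\Sigma$ be a one-holed torus containing $m_1$ and missing the other $m_i$. Let $\Phi$ be generated by the two maps which push $Y$ around the holes $2$ and $3$ of the cut surface. Then $\Phi\subset\I$. We show that $\Phi'''\subset K_1$ and that $\Phi'''$ does not act by scalars.

Take the base point outside $Y$ and away from the pushing paths, and put $z=\partial Y$. The normal closure $Z$ of $z$ in $\pi/\pi''$ is abelian. We have $\pi/\langle\!\langle z\rangle\!\rangle=\Z^2*\pi_1(\Sigma/Y)$. A push along a loop $w$ fixes the second factor and conjugates the first by $w$. So $\Phi''$ acts trivially on $(\pi/\pi'')/Z$. It also conjugates $z$ by elements of $\pi'$ and acts $\Z[H_1(\Sigma)]$-linearly on $\pi'/\pi''$, so it acts trivially on $Z$. Automorphisms which are trivial on an abelian normal subgroup and on the quotient commute with each other. Thus $\Phi'''\subset K_1$.

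By \eqref{E:fusion}, $V_0$ embeds in $V_{\gamma_1}\otimes V_{\gamma_1}^*$. Also $V_{\gamma_2+\gamma_3}$ occurs in $V_0\otimes V_{\gamma_2}\otimes V_{\gamma_3}$, with multiplicity space $U=W_{r-1}(0,\gamma_2,\gamma_3)$. Finally, $V_{\gamma_g}$ occurs in the product of $V_{\gamma_2+\gamma_3}$ with the remaining $2g-5$ strands, with multiplicity $d_{2g-5}\big((2g-5)(r-1)/2\big)>0$. By naturality of the braiding, a sector of $\VV^j$ therefore contains $U$ as a $\Phi'$-submodule.

On $U$ the generators of $\Phi$ act, up to scalars, as two of the three standard generators of $P_3$. Together with the center these generate $P_3$. Since $(0,\gamma_2,\gamma_3)$ is irrational, Theorem \ref{T:braid} shows that $\Phi$, and hence $\Phi'''$, is dense in $\PGL(U)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:indep}}\label{SS:proofindep}
Let $K=[K_1,[K_2,K_3]]$. It is normal in $\Mod$ and lies in each $K_i$. In case (a), Proposition \ref{P:normal} shows that $K$ is dense in $G$. In case (b) the same follows from case (a), applied on $\Sigma$ with equal classes, and Proposition \ref{P:finite}. As $K$ is generated by commutators, it is dense in $\prod_j\SL(\VV^j)$.

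Let $f\in K$. Then $f$ preserves every normal subgroup of $\pi/\pi''$, which gives property (1). The manifolds $M_f$ and $M$ are $Y_m$-equivalent, which gives (2) \cite{Ha}. The Reshetikhin--Turaev representations are linear on $\I$, and $K_3$ acts trivially in those chosen. This gives (3).

Next we show that $K\cap\mathcal F$ is still dense. Fix $f\in K$. The closures of the disc sets of handlebodies are nowhere dense, in the usual topology, in the space of projective measured laminations \cite{Mas}. Since $K$ is a non-central normal subgroup, the fixed pairs of its pseudo-Anosov elements are topologically dense. So we can choose a pseudo-Anosov $h\in K$ whose fixed points avoid the two disc sets of $M_f$ and their closures.

By \cite{He,AS}, the Hempel distance of the splitting of $M_{fh^n}$ tends to infinity. By geometrization, $M_{fh^n}$ is hyperbolic for all $n\ge n_0$. The Zariski closure of $\{h^n:n\ge n_0\}$ is a closed subsemigroup of an algebraic group, so it contains the identity. Thus the closure of $K\cap\mathcal F$ contains $f$.

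Finally, the vector $v$ and the covector $\ell$ of (T4) are non-zero. To see this, embed either handlebody in $S^3$ in the standard way. In the complement, place a spine made of $g$ circles joined at one coupon, colored by projective modules of the degrees prescribed by $\omega$. The invariant of this pair is the modified trace of the coupon. The modified trace is non-degenerate \cite{CGP3}, so the invariant is non-zero for some coupon.

Hence the polynomial map $\prod_j\SL(\VV^j)\to\C^s$, $(x_j)\mapsto(\kappa_j\ell_j(x_jv_j))$, is onto. It sends the dense set $K\cap\mathcal F$ to a dense set. \qed

\subsection{Finite index subgroups and unitary groups}
The stabilizer in $\Mod$ of a torsion class has finite index, contains $\I$, and acts projectively on each $\VV_k$. Theorem \ref{T:torelli} shows that this representation has dense image for proper $k$ and all but finitely many torsion classes.

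For real colors, the braid action on $W_n(\al)$ preserves a Hermitian form \cite{GLPS}. Suppose that $\al$ is irrational, $n$ is proper and this form is definite. Compact subgroups are real algebraic, so Theorem \ref{T:braid} gives topological density in the projective unitary group.

\section{Proofs of Theorems \ref{T:torelli} and \ref{T:braid} and Propositions \ref{P:sectors} and \ref{P:finite}}\label{S:proofs}

\subsection{Idea of the proofs}
The exponent in \eqref{E:eig} has a linear term and a quadratic term. The linear term puts a grading operator into the Lie algebra of the monodromy group. The quadratic term then separates individual matrix entries, which settles the case of three strands. We add strands one at a time, and finally glue the holes in pairs. As in \cite{FLW,LW}, the induction restricts to subsurfaces and compares the resulting summands.

For a group acting on $W$, we write $\lie\subset\End(W)$ for the Lie algebra of the closure of the group generated by its image and the scalars. Suppose that an element has eigenvalues proportional to $\lambda_l$, with $\beta\notin\Q$. By \eqref{E:ratio}, the closure of the powers of its $r$th power contains, up to scalars, the torus acting by $t^l$ on the $l$th eigenspace. So $\lie$ contains the \emph{grading operator}, which acts by $l$ on that eigenspace.

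\subsection{Useful lemmas}
\begin{lemma}\label{L:three}
If $\al$ is an irrational triple and $n$ is proper, then $P_3$ is dense in $\PGL(W_n(\al))$.
\end{lemma}
\begin{proof}
The operators $A_{12}$ and $A_{23}$ have simple spectrum. Let $(a_l)$ and $(b_l)$, $l_0\le l\le l_1$, be their eigenbases. The algebra $\lie$ contains both grading operators.

\emph{Step 1: $\lie$ is irreducible.} We claim that there is an index $u$ such that all the numbers $a_u^*(b_l)$ and $b_l^*(a_u)$ are non-zero.

Suppose first that $n\le r-1$, and take $u=0$. Identify $W_n(\al)$ with the highest weight vectors of depth $n$, that is, of weight $2n$ below the top weight.

Consider a non-zero highest weight vector $\sum_ix_iv_i\otimes v_{j-i}$ in a product of two typical modules, with $j\le r-1$. Since $E$ kills it, consecutive $x_i$ are non-zero multiples of one another. So no $x_i$ vanishes.

Let $w_l\in V_{\alpha_2}\otimes V_{\alpha_3}$ be the highest weight vector of depth $l$. By this remark, $b_l$ involves $v_0\otimes F^{n-l}w_l$, and $w_l$ involves $v_0\otimes v_l$. Hence $b_l$ has a non-zero coefficient on $v_0\otimes v_0\otimes v_n$. Among the $a_l$, only $a_0$ can involve this tensor. Thus $a_0^*(b_l)\ne0$.

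The dual of $W_n(\al)$ is the space of lowest weight vectors at height $n$ in $V_{\alpha_3}^*\otimes V_{\alpha_2}^*\otimes V_{\alpha_1}^*$. The same computation, with $E$ and $F$ exchanged and the factors reversed, gives $b_l^*(a_0)\ne0$.

If $n\ge r-1$, the lowest weight vectors of the relevant summands lie at height $2(r-1)-n\le r-1$. Exchanging highest and lowest weights gives the claim with $u=r-1$.

Now a non-zero $\lie$-invariant subspace is a coordinate subspace in both bases. It contains some $b_l$, hence $a_u$, hence every $b_l$.

\emph{Step 2: $\lie$ contains $\fsl$.} Let $e_{i,j}$ be the matrix units of the basis $(a_l)$. The first grading operator gives $\lie=\bigoplus_k\lie_k$, where $\lie_k$ raises the index by $k$. Conjugation by $A_{12}$ preserves $\lie$ and multiplies $e_{l+1,l}$ by $q^{-2\beta+4l+2}$. These numbers are distinct, because $q^4$ has order $r$. So $\lie_1$ and $\lie_{-1}$ are spanned by matrix units.

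Assume inductively that $\lie$ contains $e_{i,j}$ for all distinct $i,j<l$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, $a_{l_0}$ generates the whole space under $\bigoplus_{k>0}\lie_k$. So some $X\in\lie_k$ with $k\ge1$ maps $a_{l-k}$ to a non-zero multiple of $a_l$.

If $k>1$, replace $X$ by $[X,e_{l-k,l-1}]$. This lies in $\lie_1$ and does not kill $a_{l-1}$. In either case we get $e_{l,l-1}\in\lie$. The same argument for the transpose of $\lie$ gives $e_{l-1,l}\in\lie$, which completes the induction.
\end{proof}

\begin{lemma}\label{L:linked}
Let $N\ge3$, let $n,n'$ be proper, and suppose $\delta_i=\alpha_i'-\alpha_i\in2\Z$ for all $i$. Suppose that $W_n(\al)$ and $W_{n'}(\al')$ are linked and that $\alpha_i+\alpha_j\notin\Q$ for a pair $i\ne j$. Then
$$\delta_i+\delta_j\equiv2(l_0'-l_0)\pmod r .$$
If moreover $l_0=l_0'$, then $n=n'$.
\end{lemma}
\begin{proof}
Compare the eigenvalues of $A_{ij}$. Modulo roots of unity, both lists are geometric progressions with the same ratio $q^{-2\beta}$, which is not a root of unity. So an isomorphism matches the lists in the same order, and a duality matches them in the opposite order.

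In the case of an isomorphism, the first ratios $\lambda_{l_0+1}/\lambda_{l_0}$ agree, and \eqref{E:ratio} gives the congruence. Suppose $l_0=l_0'$, so that also $l_1=l_1'$. If $l_0>0$ or $l_1<r-1$, this determines $n$. Otherwise $r-1\le n,n'\le(N-2)(r-1)$, which settles $N=3$. For $N\ge4$, the multiplicities give $d_{N-2}(n-l)=d_{N-2}(n'-l)$ for $l=0,1$. If $n\ne n'$, strict unimodality would give $n+n'-2l=(N-2)(r-1)$ for both values of $l$, which is impossible.

In the case of a duality, three consecutive eigenvalues cannot occur. Indeed $\lambda_{l+1}\lambda_{l-1}/\lambda_l^2=q^4$ would be sent to its inverse, whereas $q^8\ne1$. So there are exactly two eigenvalues. Their ratios again agree, giving the congruence. Each of $n,n'$ is either $1$ or $(N-1)(r-1)-1$, with $l_0=0$ or $l_0=r-2$ respectively. So $l_0$ determines $n$.
\end{proof}

\subsection{Proofs}
\begin{proof}[Proof of Theorem \ref{T:braid}]
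Lemma \ref{L:linked} with $\delta=0$ shows that different proper values of $n$ are not linked. By (G), it is enough to prove density on each $W=W_n(\al)$.

We use induction on $N$, starting from Lemma \ref{L:three}. Let $N\ge4$. As a $P_{N-1}$-module,
$$W=\bigoplus_mU_m,\qquad U_m=W_m(\alpha_1,\dots,\alpha_{N-1}),$$
where $m$ runs from $\max(0,n-r+1)$ to $\min(n,(N-2)(r-1))$. By induction, $\lie$ contains $\mathfrak s=\bigoplus_m\fsl(U_m)$. It also contains the grading operator of the full twist on the first $N-1$ strands, which acts by $m$ on $U_m$.

Let $m$ and $m+1$ both occur. Cabling the first $N-2$ strands gives a copy of $P_3$ in $P_N$. It acts on the second factors in
$$W=\bigoplus_lW_l(\alpha_1,\dots,\alpha_{N-2})\otimes W_{n-l}(\zeta_l,\alpha_{N-1},\alpha_N),$$
where $\zeta_l=\alpha_1+\dots+\alpha_{N-2}+(N-3)(r-1)-2l$. These triples are irrational. The summand with $l=\min(m,(N-3)(r-1))$ meets both $U_m$ and $U_{m+1}$. By Lemma \ref{L:three}, $\lie$ has elements with non-zero components in $\Hom(U_m,U_{m+1})$ and in $\Hom(U_{m+1},U_m)$.

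The degree one part of $\lie$ is an $\mathfrak s$-submodule of $\bigoplus_m\Hom(U_m,U_{m+1})$. These summands are irreducible. They are pairwise non-isomorphic, since $U_m$ has dimension one only for $m=0$ and $m=(N-2)(r-1)$, and the latter number is at least $4$. So $\lie$ contains every summand. The same holds in degree $-1$, and these blocks generate $\fsl(W)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sectors}]
By Theorem \ref{T:braid} and (G), we must show that linked sectors $W_{k,c}$ and $W_{k',c'}$ coincide. In the notation of Lemma \ref{L:linked}, $\delta_i=2(c_i'-c_i)$ for $i\le g$, and $\delta_{g+i}=-\delta_i$ for $i<g$.

If $g=2$, the only proper degree is $0$, so $l_0=l_0'$. If $g\ge3$, the pairs $(1,2)$ and $(g+1,g+2)$ give
$$\delta_1+\delta_2\equiv2(l_0'-l_0)\equiv-\delta_1-\delta_2\pmod r.$$
As $r$ is odd, again $l_0=l_0'$. Hence $n_k=n_{k'}$ and $k=k'$.

The pairs $(i,g)$ and $(g,g+i)$ now give $\delta_g+\delta_i\equiv\delta_g-\delta_i\equiv0\pmod r$ for all $i<g$. Thus $c=c'$.
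\end{proof}

\begin{proof}[Proof of Proposition \ref{P:finite}]
Write the product as $\prod_j\PGL(W_j)$. By Jordan's theorem there is an integer $e\ge1$ such that $e$th powers commute in every finite subgroup of every factor.

Fix a class $\omega_0$ of infinite order in the torus $H^1(\Sigma;\mathbb R/2\Z)$. At $\omega_0$, the $e$th powers of elements of $K$ are dense. So their adjoint actions span $\bigoplus_j\End(\fsl(W_j))$. Finitely many of them already do so, and by (T3) these still span for all $\omega$ in a neighborhood of $\omega_0$.

For such $\omega$, the Lie algebra of the closure of $K$ is an invariant subspace of $\bigoplus_j\fsl(W_j)$, hence a sum of some of the factors. If a factor were missing, the image of $K$ in that factor would be finite. Its $e$th powers would then commute, which is impossible. So $K$ is dense throughout this neighborhood.

Since $K$ is normal, the set of classes at which it is dense is invariant under $\Mod$. The classes of exact order $n$ lie in the torus and form a single $\mathrm{Sp}_{2g}(\Z)$-orbit. For all large $n$, this orbit meets the given neighborhood. Only finitely many torsion classes remain.
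\end{proof}

\begin{proof}[Proof of Theorem \ref{T:torelli}]
By Proposition \ref{P:finite}, we may assume that $\omega$ has infinite order. Choose an adapted cut system and the spine of Subsection \ref{SS:state}. Let $\lie\subset\bigoplus_{k\ \mathrm{proper}}\End(\VV_k)$ be the preimage of the Lie algebra of the closure of $\I$. By Proposition \ref{P:sectors}, it contains $\mathfrak s=\bigoplus_{k,c}\fsl(W_{k,c})$.

Every sector has dimension at least $3$: the dimension is $r$ for $g=2$ and at least $2g-2$ otherwise. So for $c\ne c'$, the block $\Hom(W_{k,c},W_{k,c'})$ is an irreducible $\mathfrak s$-module occurring exactly once in $\bigoplus_k\End(\VV_k)$. It lies in $\lie$ as soon as one element of $\lie$ has a non-zero component in it.

We find such elements, in both directions, when $c'$ is obtained from $c$ by adding $1$ to $c_i$ modulo $r$. The edge $h_i$ joins two distinct vertices. The two pairs of pants at these vertices form a four-holed sphere $S$. Move the marked point to another edge.

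Orient three of the boundary curves of $S$ so that their classes $x_1,x_2,x_3$ satisfy $x_1+x_2=[m_i]$. The classes $x_1+x_3$ and $x_2+x_3$ cannot both vanish, since $[m_i]$ is not divisible by $2$. Renumber so that $x_2+x_3\ne0$. Each boundary class of $S$ is a non-zero combination of the $[m_j]$ with coefficients $0,\pm1$. As the cut system is adapted, every coloring induces an irrational triple of colors on these three curves.

Replacing $\gamma_i$ by $\gamma_i+2$, with all other colors fixed, raises $n_v$ by one at one end of $h_i$ and lowers it by one at the other. Within the sector $W_{k,c}$, every tuple $(n_v)$ with sum $n_k$ occurs. Since $n_k$ is proper, we can choose a coloring for which this replacement is allowed.

The colorings which agree with it away from $h_i$ span a multiplicity space for $S$, of dimension at least $2$. This space meets both $W_{k,c}$ and $W_{k,c'}$. The commutator subgroup of the mapping class group of $S$ maps into $\I$. By (T2) and Lemma \ref{L:three}, it preserves this space and is dense in its special linear group. This gives the required elements of $\lie$.

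These moves connect all $c\in(\Z/r)^g$. The corresponding blocks therefore generate $\fsl(\VV_k)$, separately for each proper $k$.
\end{proof}

\end{document}
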